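\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}

\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}[defn]{Remark}
\newtheorem{example}[defn]{Example}
\newtheorem{hypo}[defn]{Hypothesis}
\theoremstyle{plain}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Ultra Feller operators on general topological spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dobrick, H\"olz and Kunze proved that the product of two strong Feller operators is ultra Feller if the state space is compact, or is compactly generated and carries a separating sequence of measures. We show that this holds on every completely regular space if the left factor is positive. Without positivity, it holds on all compactly generated spaces, all pseudocompact spaces and all locally convex spaces with their weak topology, but fails on a countable space. We identify the obstruction: all products of two $\sigma(C_b(E),\M(E))$-compact operators are ultra Feller if and only if every bounded, weakly continuous map from $E$ into a space $\ell^1(\Gamma)$ is norm continuous.
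\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Products of strong Feller operators}

Let $E$ be a completely regular Hausdorff space and let $\M(E)$ be the Banach space of bounded, signed or complex Radon measures on $E$. A bounded family $(k_x)_{x\in E}$ in $\M(E)$ acts on bounded Borel functions by
\[
 [Tf](x)=\int_E f(y)\,k_x(\ud y).
\]
The operator $T$ is \emph{strong Feller} if $x\mapsto k_x(A)$ is continuous for each Borel set $A$, and \emph{ultra Feller} if $x\mapsto k_x$ is continuous in total variation. By a theorem that goes back to Mokobodzki \cite{Mey}, the product of two positive strong Feller operators on a Polish space is ultra Feller; see \cite[Theorem~1.5.9]{Rev} or \cite[Theorem~1.6.6]{Hai}.

The most general version that we know of is due to Dobrick, H\"olz and Kunze \cite[Theorem~3.11]{DHK}. They need no positivity, but assume that $E$ is compactly generated and that, moreover, either $E$ is compact or some sequence in $\M(E)$ separates the points of $C_b(E)$. Such a sequence forces the countable chain condition and, for metric spaces, separability \cite[Lemma~A.1]{DHK}. Their theorem therefore covers neither non-separable metric spaces nor infinite-dimensional Banach spaces with the weak topology.

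\subsection*{Compactness arguments and Schur's theorem}

The proof in \cite{DHK} identifies strong Feller operators with $\sigma(C_b(E),\M(E))$-compact ones, extracts a pointwise convergent subsequence by means of the right factor, and improves its convergence by means of the left factor and a Dunford--Pettis property. The separating sequence serves the extraction. One can avoid this step by using the Dunford--Pettis property of $C_b(E)$ in the strict topology, due to Khurana \cite{Khu}; see also \cite{AS}. Thus the compactly generated case of our results is close to what is known. However, compactness in the strict topology controls the kernel of the product only on compact subsets of $E$. On a general space this does not give continuity.

We argue differently. We discretize the kernel of the right factor, and so approximate the kernel of the product uniformly by linear images of weakly continuous maps $E\to\ell^1(\Gamma)$. The question becomes whether Schur's theorem on weak and norm convergence in $\ell^1$ holds along the neighbourhood filters of $E$. For filters on $\mathbb N$, this question was studied by Avil\'es, Cascales, Kadets and Leonov \cite{ACKL}.

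\subsection*{Contributions of this article}

In Theorem~\ref{t.main} we prove that the product $TS$ of two strong Feller operators is ultra Feller in each of the following cases.
\begin{enumerate}[(a)]
\item $T$ is a linear combination of positive strong Feller operators, and $E$ is arbitrary.
\item Continuity on $E$ can be tested on pseudocompact subspaces. This includes every compactly generated space.
\item $E$ is dense in a product of separable metric spaces. This includes every locally convex space with its weak topology.
\end{enumerate}
Case (b) contains \cite[Theorem~3.11]{DHK}, while (a) and (c) apply to spaces that are not compactly generated.

Behind (b) and (c) lies an exact criterion, the \emph{Schur mapping property} of Section~\ref{s.schur}. An arbitrary $E$ has this property if and only if all products of two $\sigma(C_b(E),\M(E))$-compact operators are ultra Feller (Theorem~\ref{t.char}). For a large class of spaces, including all that satisfy the countable chain condition, it is also equivalent to the product theorem for strong Feller operators (Corollary~\ref{c.char}).

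Section~\ref{s.examples} shows that the remaining assumptions cannot be omitted. Without positivity, the product theorem fails on a countable space. The equivalence in Corollary~\ref{c.char} does not extend to all spaces. Finally, (a) fails for Markov kernels if a single measure is allowed not to be Radon.

\section{Weakly continuous maps into $\ell^1(\Gamma)$}\label{s.schur}

All topological spaces are completely regular and Hausdorff, and $\K$ is the real or complex field. For a Banach space $Z$, including $Z=\M(E)$, the word \emph{weak} always refers to $\sigma(Z,Z^*)$. The unit vectors of $\ell^1(\Gamma)$ are denoted by $e_\gamma$.

\subsection{The Schur mapping property}

\begin{defn}
A space $E$ has the \emph{Schur mapping property} if, for every set $\Gamma$, every bounded and weakly continuous map $a\colon E\to\ell^1(\Gamma)$ is norm continuous.
\end{defn}

For a countable space with one non-isolated point, this is the version for bounded sequences of the Schur property of a filter from \cite{ACKL}. Related conditions on maps into $c_0$ and $\ell^\infty(\Gamma)$ were used by Gabriyelyan \cite{Gab} to characterize sequentially Ascoli and Ascoli spaces. Our first lemma is a transfinite gliding hump argument.

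\begin{lem}\label{l.hump}
Let $a\colon E\to\ell^1(\Gamma)$ be bounded and weakly continuous, and let $\kappa$ be an infinite cardinal such that
\begin{equation}\label{eq.tail}
 c:=\inf_{A\subseteq\Gamma,\ |A|<\kappa}\ \sup_{x\in E}\|\one_{\Gamma\setminus A}\,a(x)\|>0 .
\end{equation}
Then $E$ contains a locally finite family $(V_\alpha)_{\alpha<\kappa}$ of pairwise disjoint, non-empty open sets.
\end{lem}

\begin{proof}
Fix $A$ with $|A|<\kappa$ for which the supremum in \eqref{eq.tail} is less than $9c/8$. We recursively choose pairwise disjoint finite sets $B_\alpha\subseteq\Gamma\setminus A$, $\alpha<\kappa$, and $\varphi_\alpha\in\ell^\infty(\Gamma)$ of norm one, supported in $B_\alpha$, such that the open set
\[
 V_\alpha:=\{x\in E:\re\langle a(x),\varphi_\alpha\rangle>7c/8\}
\]
is non-empty. This is possible by \eqref{eq.tail}, because $A\cup\bigcup_{\beta<\alpha}B_\beta$ has cardinality less than $\kappa$. For $x\in V_\alpha$ we have
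\begin{equation}\label{eq.hump}
 \|\one_{B_\alpha}a(x)\|>7c/8,\qquad \|\one_{\Gamma\setminus(A\cup B_\alpha)}\,a(x)\|<c/4 .
\end{equation}
In particular, the $V_\alpha$ are pairwise disjoint.

Let $x_0\in E$. As $a(x_0)$ is summable, there is a finite set $I\subseteq\kappa$ such that the pointwise sum $\varphi:=\sum_{\alpha\notin I}\varphi_\alpha$ satisfies $|\langle a(x_0),\varphi\rangle|<c/2$. If $\alpha\notin I$ and $x\in V_\alpha$, then $\re\langle a(x),\varphi\rangle>5c/8$ by \eqref{eq.hump}. So the neighbourhood $\{x:|\langle a(x),\varphi\rangle|<c/2\}$ of $x_0$ meets $V_\alpha$ only if $\alpha\in I$.
\end{proof}

It follows that a failure of the Schur mapping property is always witnessed by a map whose range contains all unit vectors.

\begin{lem}\label{l.normal}
If $E$ does not have the Schur mapping property, then there are a bounded, weakly continuous map $b\colon E\to\ell^1(\Gamma)$ that is not norm continuous, and points $y_\gamma\in E$ with $b(y_\gamma)=e_\gamma$ for all $\gamma\in\Gamma$.
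\end{lem}

\begin{proof}
Let $\kappa$ be the least cardinal for which some bounded, weakly continuous map $a\colon E\to\ell^1(\kappa)$ is norm discontinuous, say at $x_0$. Then $\kappa$ is infinite, and $\one_Aa$ is norm continuous whenever $|A|<\kappa$. Since $a$ cannot be a uniform limit of such maps, \eqref{eq.tail} holds.

Take $(V_\alpha)_{\alpha<\kappa}$ from Lemma~\ref{l.hump}. After discarding finitely many sets and re-indexing, we may assume that some neighbourhood of $x_0$ meets none of them. Choose $y_\alpha\in V_\alpha$ and continuous functions $h_\alpha\colon E\to[0,1]$ that vanish outside $V_\alpha$ and satisfy $h_\alpha(y_\alpha)=1$. Put
\[
 b(x):=\Big(1-\sum_{\alpha<\kappa}h_\alpha(x)\Big)a(x)+\sum_{\alpha<\kappa}h_\alpha(x)e_\alpha .
\]
The sums are locally finite and have at most one non-zero term at each point. Hence $b$ is bounded and weakly continuous. Moreover, $b(y_\alpha)=e_\alpha$, and $b=a$ near $x_0$.
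\end{proof}

\subsection{Spaces with the Schur mapping property}

We say that a family of subspaces \emph{determines} $E$ if a bounded real function on $E$ is continuous as soon as its restrictions to all members of the family are. The same is then true of bounded maps $g$ into a normed space, as one sees from the functions $\|g(\cdot)-g(x_0)\|$. Compactly generated spaces, and more generally $k_{\mathbb R}$-spaces, are determined by their compact subspaces.

A space is \emph{pseudocompact} if all continuous real functions on it are bounded. Equivalently, every locally finite family of non-empty open sets is finite \cite[Theorem~3.10.22]{Eng}.

\begin{prop}\label{p.schur}
The space $E$ has the Schur mapping property in each of the following cases.
\begin{enumerate}[\upshape(a)]
\item $E$ is determined by its pseudocompact subspaces.
\item $E$ is a dense subspace of a product $X=\prod_{i\in I}(X_i,d_i)$ of metric spaces.
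\end{enumerate}
\end{prop}

\begin{proof}
Let $a\colon E\to\ell^1(\Gamma)$ be bounded and weakly continuous.

(a): We may assume that $E$ itself is pseudocompact. By Lemma~\ref{l.hump}, the infimum in \eqref{eq.tail} vanishes for $\kappa=\aleph_0$. Thus $a$ is a uniform limit of norm continuous maps $\one_Aa$ with $A$ finite.

(b): We first adapt the usual proof that $\Sigma$-products of metric spaces are Fr\'echet--Urysohn to show the following.
\begin{itemize}
\item[$(*)$] If $\mathcal V$ is a family of open subsets of $E$ and $x_0\in E$ lies in the closure of $\bigcup\mathcal V$, then there is a sequence $(V_n)$ in $\mathcal V$ such that each neighbourhood of $x_0$ meets all but finitely many $V_n$.
\end{itemize}
Put $I_1=\emptyset$. Given a finite set $I_n\subseteq I$, choose $V_n\in\mathcal V$ and $x_n\in V_n$ with $d_i(x_n(i),x_0(i))<1/n$ for $i\in I_n$. Then choose a basic open neighbourhood $O_n$ of $x_n$ in $X$ with $O_n\cap E\subseteq V_n$, and a finite set $I_{n+1}\supseteq I_n$ containing the coordinates restricted by $O_n$. Let $x_n'\in X$ agree with $x_n$ on $I_{n+1}$ and with $x_0$ elsewhere. Then $x_n'\in O_n$ and $x_n'\to x_0$. So every open neighbourhood $W$ of $x_0$ in $X$ meets $O_n$ for large $n$. By density, $W\cap O_n$ then meets $E$, which proves $(*)$.

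Suppose that $a$ is not norm continuous at $x_0$. Subtracting a constant and rescaling, we may assume that $a(x_0)=0$ and $\limsup_{x\to x_0}\|a(x)\|=1$. Let $\eta=1/20$ and let $U$ be an open neighbourhood of $x_0$ on which $\|a\|<1+\eta$. For every $u\in U$ with $\|a(u)\|>1-\eta$, choose a finite set $B_u$ such that $z_u:=\one_{B_u}a(u)$ has norm greater than $1-\eta$. The set
\[
 V_u:=\{x\in U:\|\one_{B_u}a(x)-z_u\|<\eta\}
\]
is an open neighbourhood of $u$. On $V_u$ we have $\|\one_{\Gamma\setminus B_u}a\|<3\eta$ and hence $\|a-z_u\|<4\eta$.

Applying $(*)$ to the sets $V_u$, we obtain finitely supported vectors $z_n$ with $\|z_n\|>1-\eta$ such that
\begin{equation}\label{eq.q}
 \limsup_{n\to\infty}q(z_n)\le4\eta
\end{equation}
for every weakly continuous seminorm $q\le\|\cdot\|$. Indeed, $\{q\circ a<\delta\}$ is a neighbourhood of $x_0$ for each $\delta>0$. Using \eqref{eq.q} with $q(z)=\|\one_Cz\|$, $C$ finite, we pass to a subsequence such that $\|\one_{C_n}z_n\|<5\eta$, where $C_n:=\bigcup_{j<n}\supp z_j$. The sets $\supp z_n\setminus C_n$ are pairwise disjoint. So there is $\varphi$ in the unit ball of $\ell^\infty(\Gamma)$ with $\varphi z_n=|z_n|$ on $\supp z_n\setminus C_n$ for all $n$. But then $|\langle z_n,\varphi\rangle|>1-11\eta=9\eta$, contradicting \eqref{eq.q}.
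\end{proof}

\section{Strong and ultra Feller operators on $C_b(E)$}

We write $\B(E)$ for the Borel $\sigma$-algebra and $B_b(E)$ for the bounded Borel functions. A \emph{kernel} is a map $s\colon E\to\M(E)$, $y\mapsto s_y$, such that $\|s\|:=\sup_y\|s_y\|<\infty$ and $y\mapsto s_y(A)$ is measurable for all $A\in\B(E)$. If $s$ is strong Feller, the associated operator $S$ maps $B_b(E)$ into $C_b(E)$. Its restriction to $C_b(E)$ determines $s$ and is also denoted by $S$. The kernels of operators $S$ and $T$ are always called $s$ and $t$.

\subsection{The range of a strong Feller kernel}

Recall that a space satisfies the \emph{countable chain condition} (ccc) if every disjoint family of non-empty open sets is countable.

\begin{lem}\label{l.dom}
Let $s$ be a strong Feller kernel and let $F\subseteq E$ be ccc or pseudocompact. Then there is $0\le\nu\in\M(E)$ such that $s_y\ll\nu$ for all $y\in F$.
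\end{lem}

\begin{proof}
Call $A\in\B(E)$ \emph{negligible} if $|s_y|(A)=0$ for all $y\in F$. We claim that every disjoint family of non-negligible sets is countable. Otherwise, passing to subsets and to a subfamily, we find $\eps>0$ and uncountably many disjoint Borel sets $A_i$ such that all the sets
\[
 W_i:=\{y\in F:|s_y(A_i)|>\eps\}
\]
are non-empty. They are open in $F$, and no point lies in $W_i$ for more than $\|s\|/\eps$ indices $i$.

Suppose that $F$ is ccc. Choose an uncountable subfamily for which the largest number $n$ of members with a common point is minimal. The non-empty intersections of $n$ of its members are pairwise disjoint, so there are only countably many. Removing the members that occur in them contradicts the minimality of $n$.

Suppose that $F$ is pseudocompact. For distinct indices $i_1,i_2,\dots$, the map $y\mapsto(s_y(A_{i_n}))_n$ from $F$ to $\ell^1$ is bounded, and it is weakly continuous because $S$ maps $B_b(E)$ to $C_b(E)$. It satisfies \eqref{eq.tail} with $\kappa=\aleph_0$ and $c\ge\eps$, which is impossible by Lemma~\ref{l.hump}. This proves the claim.

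The rest is a classical exhaustion argument, cf.\ \cite{HS}. For $y\in F$, let $C_y$ be the complement of the union of a maximal disjoint family of non-negligible $|s_y|$-null sets. By the claim, $C_y$ is a Borel set that carries $|s_y|$. By maximality, its $|s_y|$-null subsets are negligible. Now take a maximal disjoint family $(B_j)$ of non-negligible sets, each contained in some $C_{y_j}$. It is countable. The complement $B$ of its union is negligible, since $|s_y|(B)>0$ would allow us to add $B\cap C_y$. Put $\nu:=\sum_j2^{-j}|s_{y_j}|$. If $\nu(A)=0$, then each $A\cap B_j$ is negligible, and hence so is $A$.
\end{proof}

The next result replaces the extraction of subsequences. It is a relative of the theorem of Phillips and Grothendieck that Radon measures for the weak topology of a Banach space live on separable subspaces.

\begin{prop}\label{p.sep}
Let $s$ be a strong Feller kernel, $0\le m\in\M(E)$ and $F:=\supp m$. Then $s(F)$ is norm separable and $s|_F$ is Borel measurable for the norm topology.
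\end{prop}

\begin{proof}
The measure $m$ is carried by $F$ and charges every non-empty open subset of $F$. Thus $F$ is ccc, and Lemma~\ref{l.dom} provides $\nu$ with $s_y=g_y\nu$, $g_y\in L^1(\nu)$, for all $y\in F$. Denoting sections by $N_y$, we define a bounded measure on $\B(F)\otimes\B(E)$ by
\[
 \rho(N):=\int_Fs_y(N_y)\,m(\ud y).
\]
The integrand is measurable by a monotone class argument. By Fubini's theorem, $\rho\ll m\otimes\nu$. Let $p$ be a density. Like every product measurable function, $p$ is measurable for $\B(F)\otimes\mathcal G$ with some countably generated $\sigma$-algebra $\mathcal G\subseteq\B(E)$.

Let $f\in B_b(E)$ and let $f_0$ be a bounded version of the conditional expectation $\mathbb E_\nu[f\,|\,\mathcal G]$. For every $C\in\B(F)$,
\[
 \int_CSf\,\ud m=\int_C\int_Ep(y,z)f(z)\,\nu(\ud z)\,m(\ud y),
\]
and the right-hand side does not change when $f$ is replaced by $f_0$. Hence $Sf=Sf_0$ almost everywhere with respect to $m$. Both functions are continuous, so they agree \emph{everywhere} on $F$. For each $y\in F$ we obtain
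\[
 \int g_yf\,\ud\nu=\int g_yf_0\,\ud\nu=\int\mathbb E_\nu[g_y\,|\,\mathcal G]\,f\,\ud\nu\qquad\text{for all }f\in B_b(E).
\]
So all $g_y$ belong to the separable space $L^1(E,\mathcal G,\nu)$.

For $\mu\in\M(E)$, the function $y\mapsto\|s_y-\mu\|$ is a supremum of continuous functions. Preimages of closed balls under $s$ are therefore closed. Together with separability, this gives the measurability of $s|_F$.
\end{proof}

Consequently, for every $\mu\in\M(E)$ the Bochner integral
\begin{equation}\label{eq.adj}
 S'\mu:=\int_Es_y\,\mu(\ud y)\in\M(E)
\end{equation}
exists, and $\langle Sf,\mu\rangle=\langle f,S'\mu\rangle$ for $f\in B_b(E)$. Thus $S$ is $\sigma(C_b(E),\M(E))$-continuous with adjoint $S'$. If $T$ is another strong Feller operator, then $TS$ is the strong Feller operator with kernel $x\mapsto S't_x$.

As in \cite{DHK}, an operator on $C_b(E)$ is \emph{$\sigma(C_b(E),\M(E))$-compact} if it is continuous for this topology and maps the unit ball to a relatively compact set. We compare this notion with the strong Feller property under the following assumption.

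\begin{hypo}\label{h}
The space $E$ is determined by the family of those subspaces that are ccc or pseudocompact.
\end{hypo}

This holds for ccc spaces, pseudocompact spaces and $k_{\mathbb R}$-spaces. It also holds for spaces of countable tightness, which are determined by their countable subspaces. Parts (a) and (b) below extend \cite[Theorem~3.8]{DHK}.

\begin{prop}\label{p.weak}
The following assertions hold.
\begin{enumerate}[\upshape(a)]
\item An operator on $C_b(E)$ is $\sigma(C_b(E),\M(E))$-compact if and only if it is given by a weakly continuous kernel. In particular, it is then strong Feller.
\item Under Hypothesis~\ref{h}, every strong Feller kernel is weakly continuous.
\item Every weakly continuous kernel is Borel measurable for the norm topology of $\M(E)$.
\end{enumerate}
\end{prop}

\begin{proof}
(a): By \cite[Proposition~2.4]{DHK}, a $\sigma(C_b(E),\M(E))$-continuous operator $S$ with adjoint $S'$ is $\sigma(C_b(E),\M(E))$-compact if and only if $(S')^*\M(E)^*\subseteq C_b(E)$. If this holds, put $s_y:=S'\delta_y$. Then $\varphi(s_y)=[(S')^*\varphi](y)$ is continuous in $y$ for each $\varphi\in\M(E)^*$, so $s$ is a weakly continuous kernel for $S$. Conversely, a weakly continuous kernel $s$ is strong Feller, and \eqref{eq.adj} gives $(S')^*\varphi=\varphi\circ s\in C_b(E)$.

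(b): Let $\varphi\in\M(E)^*$, let $F$ be ccc or pseudocompact, and take $\nu$ from Lemma~\ref{l.dom}. On $L^1(\nu)\subseteq\M(E)$, the functional $\varphi$ is given by some $f\in B_b(E)$. Hence $\varphi\circ s=Sf$ on $F$. By Hypothesis~\ref{h}, $\varphi\circ s$ is continuous on $E$.

(c): As a real Banach space, $\M(E)$ is isomorphic to an AL-space. Every Banach lattice with order continuous norm, and thus every AL-space, has an equivalent locally uniformly convex norm \cite{DGL}. On the unit sphere of such a norm, the weak and norm topologies agree. In a Banach space with an equivalent norm of this kind, the weak and norm topologies have the same Borel sets \cite[Theorem~1.1]{Edg}.
\end{proof}

\subsection{Products of strong Feller operators}

We begin with the case that needs no assumption on $E$. As in the classical proof, positivity is used to control the mass of an exceptional set.

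\begin{thm}\label{t.pos}
Let $S$ and $T$ be strong Feller operators. Suppose that there is a positive strong Feller kernel $r$ with $|t_x|\le r_x$ for all $x\in E$. Then $TS$ is ultra Feller.
\end{thm}

\begin{proof}
Fix $x_0\in E$ and $\eps>0$. By Proposition~\ref{p.sep}, $\supp r_{x_0}$ is the union of a disjoint sequence of Borel sets $A_j$ for which there are $\mu_j\in\M(E)$ with $\|s_y-\mu_j\|\le\eps$ for all $y\in A_j$. Choose $n$ such that $N:=E\setminus(A_1\cup\dots\cup A_n)$ satisfies $r_{x_0}(N)<\eps$. Then $U:=\{x:r_x(N)<\eps\}$ is an open neighbourhood of $x_0$, and for $x\in U$ we have
\[
 \Big\|S't_x-\sum_{j=1}^nt_x(A_j)\mu_j\Big\|\le\eps\|t\|+\|s\|\,|t_x|(N)\le\eps(\|t\|+\|s\|).
\]
The finite sum is norm continuous in $x$. Therefore
\[
 \limsup_{x\to x_0}\|S't_x-S't_{x_0}\|\le2\eps(\|t\|+\|s\|),
\]
and the assertion follows.
\end{proof}

Without domination, the variation $|t_x|(N)$ need not be small near $x_0$. The next theorem shows exactly what has to be assumed instead.

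\begin{thm}\label{t.char}
For a completely regular Hausdorff space $E$, the following assertions are equivalent.
\begin{enumerate}[\upshape(i)]
\item $E$ has the Schur mapping property.
\item $TS$ is ultra Feller whenever $S$ and $T$ are strong Feller and the kernel of $S$ is Borel measurable for the norm topology of $\M(E)$.
\item The product of any two $\sigma(C_b(E),\M(E))$-compact operators is ultra Feller.
\item Every $\sigma(C_b(E),\M(E))$-compact projection is ultra Feller.
\end{enumerate}
\end{thm}

\begin{proof}
(i) $\Rightarrow$ (ii): Let $\eps>0$. The metric space $s(E)\subseteq\M(E)$ is paracompact. Hence it carries a locally finite continuous partition of unity $(\psi_\gamma)_{\gamma\in\Gamma}$ such that $\psi_\gamma$ vanishes outside the ball of radius $\eps$ around some $\mu_\gamma\in s(E)$. Define
\[
 w\colon s(E)\to\ell^1(\Gamma),\quad w(\mu):=(\psi_\gamma(\mu))_\gamma,
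\]
and let $R\colon\ell^1(\Gamma)\to\M(E)$ be the bounded operator with $Re_\gamma=\mu_\gamma$. Then $w$ is norm continuous, $\|w(\mu)\|=1$ and $\|Rw(\mu)-\mu\|\le\eps$.

The map $w\circ s$ is Borel measurable on $E$. By Proposition~\ref{p.sep}, it has separable range on the support of each $|t_x|$. So the Bochner integral
\[
 a(x):=\int_Ew(s_y)\,t_x(\ud y)\in\ell^1(\Gamma)
\]
exists, and $\|a(x)\|\le\|t\|$. For $\varphi\in\ell^\infty(\Gamma)$, the function $f(y):=\langle w(s_y),\varphi\rangle$ belongs to $B_b(E)$, and $\langle a(x),\varphi\rangle=[Tf](x)$. Thus $a$ is weakly continuous, and by (i) it is norm continuous. Since
\[
 \|Ra(x)-S't_x\|\le\eps\|t\|\qquad\text{for all }x\in E,
\]
the kernel of $TS$ is a uniform limit of norm continuous maps.

(ii) $\Rightarrow$ (iii): This follows from Proposition~\ref{p.weak}(a) and (c).

(iii) $\Rightarrow$ (iv): A projection is its own square.

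(iv) $\Rightarrow$ (i): Suppose that (i) fails, and take $b=(b_\gamma)_\gamma$ and $(y_\gamma)_\gamma$ from Lemma~\ref{l.normal}. The points $y_\gamma$ are distinct, so $e_\gamma\mapsto\delta_{y_\gamma}$ extends to a linear isometry $J\colon\ell^1(\Gamma)\to\M(E)$. The kernel $J\circ b$ is weakly continuous but not norm continuous. By Proposition~\ref{p.weak}(a), the associated operator
\[
 [Pf](x)=\sum_{\gamma\in\Gamma}b_\gamma(x)f(y_\gamma)
\]
is $\sigma(C_b(E),\M(E))$-compact, and it is not ultra Feller. Finally, $[Pf](y_\gamma)=f(y_\gamma)$ for all $\gamma$, so $P^2=P$.
\end{proof}

Under Hypothesis~\ref{h}, Proposition~\ref{p.weak} identifies the strong Feller operators with the $\sigma(C_b(E),\M(E))$-compact ones. This gives the following consequence.

\begin{cor}\label{c.char}
Assume Hypothesis~\ref{h}. Then the product of any two strong Feller operators on $C_b(E)$ is ultra Feller if and only if $E$ has the Schur mapping property.
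\end{cor}

We now arrive at the announced extension of \cite[Theorem~3.11]{DHK}.

\begin{thm}\label{t.main}
Let $E$ be a completely regular Hausdorff space and let $S,T$ be strong Feller operators on $C_b(E)$. Then $TS$ is ultra Feller under each of the following conditions.
\begin{enumerate}[\upshape(a)]
\item $T$ is a linear combination of positive strong Feller operators.
\item $E$ is determined by its pseudocompact subspaces; for instance, $E$ is compactly generated.
\item $E$ is a dense subspace of a product of separable metric spaces; for instance, $E$ is a locally convex space with its weak topology.
\end{enumerate}
\end{thm}

\begin{proof}
(a): If $T=\sum_jc_jT_j$ with positive kernels $t^{(j)}$, apply Theorem~\ref{t.pos} with $r=\sum_j|c_j|t^{(j)}$.

(b): Hypothesis~\ref{h} holds, so Proposition~\ref{p.schur}(a) and Corollary~\ref{c.char} apply.

(c): A product of separable spaces is ccc \cite[Corollary~2.3.18]{Eng}, and so are its dense subspaces. Hence Proposition~\ref{p.schur}(b) and Corollary~\ref{c.char} apply. If $E$ is a locally convex space with its weak topology and $I$ is a Hamel basis of its dual, then evaluation embeds $E$ as a dense subspace of $\K^I$.
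\end{proof}

\begin{rem}
An infinite-dimensional Banach space with its weak topology is not an Ascoli space, and in particular not a $k_{\mathbb R}$-space \cite{GKP}. So in case (c) even the conclusion of the Arzel\`a--Ascoli theorem may fail.
\end{rem}

\begin{rem}
Let $(T(\tau))_{\tau>0}$ be a semigroup of strong Feller operators. Since $T(\tau)=T(\tau/2)^2$, all $T(\tau)$ are ultra Feller if the semigroup is positive or if $E$ is as in (b) or (c). On the other hand, every space without the Schur mapping property carries a strong Feller semigroup that is ultra Feller at no time, namely $T(\tau)\equiv P$ with $P$ from the proof of Theorem~\ref{t.char}.
\end{rem}

\section{Counterexamples}\label{s.examples}

The first example shows that compact generation cannot simply be deleted from \cite[Theorem~3.11]{DHK}, and that Theorem~\ref{t.main}(a) needs its assumption on $T$.

\begin{example}
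Let $E:=\{0\}\cup\{e_j-e_k:j\ne k\}\subseteq\ell^1$, with the weak topology. Given $\varphi_1,\dots,\varphi_n\in\ell^\infty$, the bounded sequence $(\varphi_1(j),\dots,\varphi_n(j))_j$ in $\K^n$ has pairs of terms that are arbitrarily close. Hence $0$ is not isolated in $E$, and the inclusion $E\to\ell^1$ is not norm continuous. By Theorem~\ref{t.char}, there is a strong Feller operator $P=P^2$ on $C_b(E)$ that is not ultra Feller. As $E$ is countable, its Dirac measures form a separating sequence.

For the same reason, the product theorem fails on the closed unit ball of $\ell^1$ with the weak topology, although it holds on all of $\ell^1$ with the weak topology.
\end{example}

The other two examples share a construction. A \emph{$P$-space} is a space in which countable intersections of open sets are open.

\begin{lem}\label{l.P}
Let $F$ be a zero-dimensional $P$-space. Then there are a compact space $G$ and Radon probability measures $\pi_y$, $y\in F$, on $G$ such that $y\mapsto\pi_y(A)$ is continuous for each $A\in\B(G)$, and $\|\pi_y-\pi_{y'}\|\ge2/3$ for $y\ne y'$.
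\end{lem}

\begin{proof}
Let $\mathcal C$ be the set of clopen subsets of $F$ and put $G:=\{0,1\}^{\mathcal C}$. Let $\pi_y$ be the Radon product measure under which the coordinate $U\in\mathcal C$ equals $\one_U(y)$ with probability $2/3$. The norm estimate follows by considering one $U$ that separates $y$ from $y'$.

By Kakutani's theorem \cite{Kak}, a Radon product of fully supported probability measures on compact metric spaces is completion regular. That is, given $y\in F$ and $A\in\B(G)$, there are Baire sets $A_0\subseteq A\subseteq A_1$ with $\pi_y(A_0)=\pi_y(A_1)$. These sets depend only on a countable set $\mathcal C_0$ of coordinates. The points $y'$ with $\one_U(y')=\one_U(y)$ for all $U\in\mathcal C_0$ form a neighbourhood of $y$. For such $y'$ we have $\pi_{y'}(A_i)=\pi_y(A_i)$ for $i=0,1$, and hence $\pi_{y'}(A)=\pi_y(A)$.
\end{proof}

In both examples, $E$ is a topological sum $H\sqcup F\sqcup G$, with $F$ and $G$ as in the lemma. We fix $g\in G$ and put $s_y:=\pi_y$ for $y\in F$ and $s_y:=\delta_g$ otherwise. This is a strong Feller Markov kernel. The kernel $t$ will be specified on $H$ and equals $\delta_g$ elsewhere.

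\begin{example}\label{e.P}
\emph{Hypothesis~\ref{h} cannot be omitted from Corollary~\ref{c.char}, nor can measurability be omitted from Theorem~\ref{t.char}(ii).}

Let $F$ be the set of all $y\in\{0,1\}^{\omega_1}$ with countable support. It has cardinality $\mathfrak c=2^{\aleph_0}$. As a base of its topology we take the \emph{cylinders} $\{y'\in F:y'=y\text{ on }[0,\xi)\}$, where $y\in F$ and $\xi<\omega_1$. Then $F$ is a zero-dimensional $P$-space, and the intersection of a decreasing sequence of cylinders is a cylinder.

Let $\mathcal A$ consist of all $A\subseteq F$ such that every cylinder contains a cylinder on which $\one_A$ is constant. Given countably many sets in $\mathcal A$, every cylinder contains a cylinder on which all their indicator functions are constant. So $\mathcal A$ is a $\sigma$-algebra, and it contains the open sets. It follows that no countable family of Borel sets separates the points of $F$.

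Let $H:=\{(y,y')\in F^2:y\ne y'\}\cup\{\infty\}$, where all pairs are isolated. A basic neighbourhood of $\infty$ consists of $\infty$ and all pairs that are not separated by a given countable family in $\B(F)$. Then $H$ is a zero-dimensional Hausdorff $P$-space of cardinality $\mathfrak c$, and $\infty$ is not isolated. Put
\[
 t_{(y,y')}:=\delta_y-\delta_{y'},\qquad t_\infty:=0 .
\]
For each Borel set $A$, the function $x\mapsto t_x(A)$ vanishes near $\infty$, so $T$ is strong Feller. However, $\|S't_{(y,y')}\|=\|\pi_y-\pi_{y'}\|\ge2/3$, so $TS$ is not ultra Feller.

Nevertheless, $E$ has the Schur mapping property. The compact space $G$ has it by Proposition~\ref{p.schur}(a). Let $a$ be a weakly continuous map from $H\sqcup F$ to $\ell^1(\Gamma)$. At most $\mathfrak c$ coordinates occur in its range, so we may assume that $\Gamma\subseteq\mathbb R$. The countably many indicator functions of intervals with rational endpoints separate the points of $\ell^1(\Gamma)$. On a $P$-space, countably many continuous scalar functions are simultaneously constant near each point. Thus $a$ is locally constant.
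\end{example}

\begin{example}
\emph{Theorem~\ref{t.main}(a) fails for Markov kernels whose values are merely Borel measures.}

Let $F$ be the subspace of $\omega_2$ that consists of the ordinals of cofinality $\omega_1$. It is a zero-dimensional $P$-space. Let $\mathcal F$ be the filter on $F$ generated by the traces of the closed unbounded subsets of $\omega_2$. This filter is stable under countable intersections, and all its members are unbounded. A closed subset of $F$ is either bounded or the trace of a closed unbounded set. Hence, for each Borel set $A\subseteq F$, exactly one of $A$ and $F\setminus A$ belongs to $\mathcal F$. As in Dieudonn\'e's example, we obtain a Borel probability measure $m$ with $m(A)=1$ if and only if $A\in\mathcal F$.

Let $H$ consist of a discrete copy of $F$ and a point $\infty$ whose punctured neighbourhoods are the members of $\mathcal F$. For $\alpha\in H\setminus\{\infty\}$, let $t_\alpha$ be the Dirac measure at the corresponding point of the summand $F$, and put $t_\infty:=m$. Then $t$ is a setwise continuous Markov kernel, all of whose values except $t_\infty$ are Radon. The composition of $t$ and $s$ takes the value $\pi_\alpha$ at $\alpha$. Every neighbourhood of $\infty$ contains two such points, so the composition is not continuous in total variation.
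\end{example}

Outside Hypothesis~\ref{h}, the Schur mapping property is thus necessary, but not sufficient, for all products of two strong Feller operators to be ultra Feller. We do not know a description of the spaces with the latter property in that generality.

\end{document}
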